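# MULTISOURCE SEQUENTIAL CHANGE DETECTION UNDER UNKNOWN DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Several information sources change their laws at a common unobservable time. The law of each source is known. The dependence among the sources is unknown, may vary with the past, and may itself change at the disorder time. We solve the resulting minimax detection problem exactly. For Wiener and compound Poisson sources, the smallest Bayes risk that can be guaranteed is the Bayes risk of one explicit *envelope source*. In discrete time the analogous result holds for arbitrary distributions, under both the Bayesian criterion and Lorden's. The minimax rules do not multiply likelihood ratios. They track the expected remaining delay and update it by a sum with one term per source. A new kind of rule is unavoidable: in an example with two binary sensors, no CUSUM or Shiryaev–Roberts rule is minimax, whatever score it uses. The method also removes the joint stochastic boundedness condition from the exact theory of robust change detection, replacing it with a condition on one-shot tests.

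**1. Introduction.** Consider $d$ continuous signals and $m$ streams of marked events that react to one hidden disorder. At the disorder time $\Theta$, the $j$th signal, a Wiener process until then, acquires the drift $\mu_j$, and the intensity measure of the $i$th stream changes from $n_i(dz)$ to $\ell_i(z)n_i(dz)$. The prior distribution is

$$\mathbb P\{\Theta=0\}=\pi,\qquad \mathbb P\{\Theta>t\}=(1-\pi)e^{-\lambda t},\tag{1.1}$$

with $0\le\pi<1$ and $\lambda>0$. For a given $c>0$, an alarm time $\tau$ is charged

$$\mathbb P\{\tau<\Theta\}+c\,\mathbb E(\tau-\Theta)^+.\tag{1.2}$$

Dayanik, Poor and Sezer [5] found the best alarm time for independent sources, extending the solutions of Shiryaev [15] for a Wiener process and of Dayanik and Sezer [6] for a compound Poisson process.

Independence is often hard to defend. Sensors on one machine feel the same vibrations, and one patient may be counted by both a clinic and a pharmacy. Each source can be calibrated separately, but their joint behavior after a disorder may never have been recorded. Multiplying likelihood ratios then counts shared evidence several times, while listening to one source wastes the others. We ask what risk can be guaranteed when only the individual laws are known, and which rule guarantees it.

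Exact results in robust change detection descend from Huber [9] and Huber and Strassen [10]. Unnikrishnan, Veeravalli and Meyn [17] assume that the uncertainty classes are *jointly stochastically bounded*, so that one likelihood ratio is the best robust test statistic at every threshold. They prove that the CUSUM rule built on it is minimax for Lorden's criterion [12]. They also solve a constrained Bayesian problem when the pre-change law is known. Molloy and Ford [13] obtain asymptotic results under a weaker condition, and Fauß, Zoubir and Poor [8] characterize minimax sequential tests through state-dependent least favorable laws. Dependent sensors have been treated by estimating a copula [19] and, for correlated Wiener noises, asymptotically [18]. Classes of joint laws with given marginals are in general not jointly stochastically bounded, and we know of no exact detection rule for them.

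We obtain three results.

(i) The minimax value of (1.2) over all dependence structures is the Bayes risk of an envelope source (Theorem 4.1). This source consists of one Wiener signal with drift $\max_j|\mu_j|$ and one compound Poisson stream, defined by a pointwise maximum in (2.1). We construct a least favorable dependence structure and an explicit minimax rule. When no signal has a drift, we obtain the exact value and $\varepsilon$-minimax rules.

(ii) In discrete time, a pair of laws whose likelihood ratio tests can each be matched by a robust test is least favorable for Bayesian detection and for Lorden's problem, and an explicit rule is exactly minimax (Theorem 5.1). The matching tests need not come from a common statistic, and both uncertainty classes may be composite. The theorem covers arbitrarily dependent sensors (Proposition 5.1).

(iii) The classical rules do not suffice. In an example, every minimax rule must raise alarms in a way that no CUSUM or Shiryaev–Roberts rule can (Proposition 6.1).

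The closest earlier work is that of de Oliveira, Ishii and Lin [7] on one-shot decisions with finitely many signals and actions. With two states, they show that the worst dependence yields the supremum of the sources in Blackwell's order [4]; see [3, 11] for this lattice structure. They also show that a robust decision can be assembled from binary comparisons, each assigned to its best source. Our fusion operator is a version of their decomposition. It does not produce a likelihood ratio that could be passed to a known detection rule. Instead we apply it to the expected remaining delay, which becomes the state of the rule. Using a promised continuation cost as a state is an idea from repeated games [1]. Here it works because the operator preserves the mean of the promise after the change under every dependence structure, while convexity controls the cost before the change.

Section 2 describes the model and proves the lower bound. Section 3 introduces the fusion operator, and Section 4 solves the continuous-time problem. Section 5 treats discrete time, and Section 6 gives examples. Two technical lemmas are proved in the Appendix.

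**2. Problem description and envelope model.** We observe continuous paths $X^1,\dots,X^d$ and counting measures $N^i(dt\times dz)$, $1\le i\le m$, with standard Borel mark spaces $E_i$. Different streams may have events at the same instant. Let $\mathbb F=(\mathcal F_t)$ be the filtration generated by all observations. The measures $n_i$ are finite, and each $\ell_i\ge0$ is $n_i$-integrable.

A *scenario* is a family $\mathbb Q=(\mathbb Q_\theta)_{0\le\theta\le\infty}$ of laws of the observations, measurable in $\theta$, with the following properties.

(S1) $\mathbb Q_\theta=\mathbb Q_\infty$ on $\mathcal F_\theta$.

(S2) Under $\mathbb Q_\theta$, each $X^j_t-\mu_j(t-\theta)^+$ is an $\mathbb F$-Wiener process, and each $N^i$ has $\mathbb F$-compensator $[\mathbf 1_{\{t\le\theta\}}+\mathbf 1_{\{t>\theta\}}\ell_i(z)]\,n_i(dz)\,dt$.

Thus every source has its stated law given the joint past. Correlations and common events are unrestricted. They may depend on the past and, after the change, on $\theta$. Condition (S2) does exclude a source that foretells the future noise of another.

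A *rule* is an $\mathbb F$-stopping time, possibly using independent randomization. Let $R(\tau,\mathbb Q)$ be the risk (1.2) when $\Theta$ has the law (1.1) and the observations have the law $\mathbb Q_\Theta$. The problem is to minimize $\sup_{\mathbb Q}R(\tau,\mathbb Q)$.

*The envelope.* Let $\nu_i=n_i\circ\ell_i^{-1}$. Put $H_k=(k,\infty)$ for $k>1$ and $H_k=[0,k)$ for $0<k<1$, and define

$$C_i(k)=\int_{H_k}|\ell-k|\,\nu_i(d\ell),\qquad C=\max_i C_i,\qquad \mu=\max_j|\mu_j|.\tag{2.1}$$

An empty maximum is zero. Let $i(k)$ be the least index with $C_i(k)=C(k)$, and let $K_i=\{k:i(k)=i\}$.

LEMMA 2.1. *There is a finite measure $\nu$ on $[0,\infty)\setminus\{1\}$, with finite first moment, such that $C(k)=\int_{H_k}|\ell-k|\,\nu(d\ell)$. For all but countably many $k$,*

$$\int_{H_k}\ell^r\,\nu_{i(k)}(d\ell)=\int_{H_k}\ell^r\,\nu(d\ell),\qquad r=0,1.\tag{2.2}$$

PROOF. On $(1,\infty)$, the function $C$ is convex, nonincreasing and Lipschitz, and it tends to zero. On $(0,1)$ it is convex, nondecreasing and Lipschitz, with $C(0+)=0$. Set $\nu((k,\infty))=-C'(k+)$ for $k>1$ and $\nu([0,k])=C'(k+)$ for $0\le k<1$. Integration gives the representation, and $C(1+)<\infty$ gives the finite moment.

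Outside a countable set, $C$ and all $C_i$ are differentiable. At such a point $k$, the nonnegative function $C-C_{i(k)}$ vanishes, and so does its derivative. The equality of derivatives is (2.2) for $r=0$. The equality of values then gives $r=1$. $\square$

The *envelope source* consists of a Wiener signal with post-change drift $\mu$ and an independent compound Poisson stream with marks in $[0,\infty)$. The intensity measure of the stream changes from $\bar\nu(d\ell)$ to $\ell\,\bar\nu(d\ell)$, where $\bar\nu$ is $\nu$ plus a positive atom at $1$. Marks equal to $1$ carry no information, so the size of this atom does not affect the minimum Bayes risk of the envelope source. We denote that risk by $U(\pi)$.

LEMMA 2.2. *Let $n$ be a finite measure on a standard Borel space, and let $f\ge0$ be integrable. Suppose that a measure $\bar\nu$ on $[0,\infty)$ has the same mass and first moment as $n\circ f^{-1}$ and dominates it in the convex order. Then there is a Markov kernel $M$ such that*

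$$\int\ell^r\,\bar\nu(d\ell)M(\ell,dz)=f(z)^r\,n(dz),\qquad r=0,1.$$

PROOF. Normalize the masses to one. Strassen's theorem [16] gives random variables $\xi\sim n\circ f^{-1}$ and $\eta\sim\bar\nu$ with $\mathbb E[\eta\mid\xi]=\xi$. Given $(\xi,\eta)$, draw $Z$ from the conditional law of $n$ given $f=\xi$. Then $Z\sim n$ and $\mathbb E[\eta\mid Z]=f(Z)$. Take for $M$ the conditional law of $Z$ given $\eta$. $\square$

PROPOSITION 2.1. *There is a scenario $\mathbb Q^*$, not depending on $\pi,\lambda,c$, such that $R(\tau,\mathbb Q^*)\ge U(\pi)$ for every rule $\tau$.*

PROOF. We generate all sources from the envelope source. Let $X^*$ be its Wiener signal and $B^j$ independent Wiener processes. Put

$$X^j=(\mu_j/\mu)X^*+(1-\mu_j^2/\mu^2)^{1/2}B^j,$$

or $X^j=B^j$ if $\mu=0$.

For the streams, write $|\cdot|$ for total mass and let $e_i^\pm=C(1\pm)-C_i(1\pm)\ge0$. Take $|\bar\nu|$ so large that $w_i=|\bar\nu|-|n_i|>|\nu|+e_i^-$ for all $i$. Add to $E_i$ a point $\partial$, meaning "no event," with mass $w_i$ and with

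$$\ell_i(\partial)=1+(e_i^+-e_i^-)/w_i.$$

The image of the extended measure under $\ell_i$ has the same mass and first moment as $\bar\nu$. For $k>1$, the new atom increases $C_i(k)$ by

$$\bigl(e_i^+-e_i^--w_i(k-1)\bigr)^+\le\bigl(e_i^+-|\nu|(k-1)\bigr)^+\le C(k)-C_i(k).$$

The last step uses $C\ge C_i$, $C(k)\ge C(1+)-|\nu|(k-1)$ and $C_i(k)\le C_i(1+)$. The same bound holds for $k<1$, with $e_i^+$ and $e_i^-$ interchanged and $1-k$ in place of $k-1$. Since masses and means agree, these inequalities give domination in the convex order. Let $M_i$ be the kernel of Lemma 2.2.

At each envelope event with mark $\ell$, draw $z_i$ from $M_i(\ell,\cdot)$ for every $i$, and record it in stream $i$ unless $z_i=\partial$. Then (S1) holds. Condition (S2) holds in the filtration of the whole construction, and hence in $\mathbb F$, because the characteristics are deterministic. Conditionally on the auxiliary randomness, every rule is a stopping time of the envelope source. Its risk is therefore at least $U(\pi)$. $\square$

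**3. Fusion operator.** Assume in this section that $\mu>0$. Put $a=\lambda-\int(\ell-1)\,\nu(d\ell)$ and, for $r=0,1$,

$$\mathcal A_rF(y)=\tfrac12\mu^2y^2F''(y)+(\lambda+ay+r\mu^2y)F'(y),$$

$$\mathcal J_rF(y)=\int[F(y\ell)-F(y)]\,\ell^r\,\nu(d\ell).$$

We apply to the envelope source the following result of [5, (2.5), Remark 3.3, Corollary 4.1 and Proposition 4.2]. There are $h\in(0,\infty)$ and a bounded, continuous, concave, nondecreasing function $V$ on $[0,\infty)$ with

$$U(\pi)=(1-\pi)\bigl[1+cV\bigl(\pi/(1-\pi)\bigr)\bigr].\tag{3.1}$$

The function $V$ is negative on $[0,h)$ and zero on $[h,\infty)$. It is $C^1$ on $(0,\infty)$ and $C^2$ on $(0,h)$, where

$$(\mathcal A_0+\mathcal J_0-\lambda)V(y)+y-\lambda/c=0.\tag{3.2}$$

Both $V$ and $h$ can be computed by the algorithm in [5]. Define

$$D=V',\qquad A(y)=1+c\,[V(y)-yD(y)].$$

At odds $y$, one may think of $D(y)$ as the remaining delay if the disorder has occurred, and of $A(y)$ as the remaining cost if it has not.

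LEMMA 3.1. *The functions $D$ and $A$ extend to bounded absolutely continuous functions on $[0,\infty)$, with $A'=-cyD'$. The function $D$ is nonincreasing, satisfies $0<D\le1/c$ on $[0,h)$, and vanishes on $[h,\infty)$. Both functions are $C^2$ on $(0,h)$, where*

$$(\mathcal A_1+\mathcal J_1)D=-1,\qquad(\mathcal A_0+\mathcal J_0)A=\lambda A-c\lambda D.\tag{3.3}$$

The proof is in Appendix A.1.

At an instant when some stream has an event, let $v_i=\ell_i(z)$ if stream $i$ shows the mark $z$, and let $v_i=1$ if it is silent. For $F\in\{D,A\}$ and $y>0$, define the *fusion operator* by

$$F^\#(y,v)=F(y)+\sum_{i=1}^m\Delta_iF(y,v_i),\qquad \Delta_iF(y,\ell)=\int_1^\ell\mathbf 1_{K_i}(k)\,yF'(yk)\,dk.\tag{3.4}$$

With a single stream, this is the Bayes update $F(yv_1)$. With several streams, each is consulted only at those thresholds $k$ at which it is the best.

LEMMA 3.2. (a) *For $F\in\{D,A\}$ and $r=0,1$,*

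$$\sum_i\int\Delta_iF(y,\ell)\,\ell^r\,\nu_i(d\ell)=\mathcal J_rF(y).$$

(b) *We have $0\le D^\#(y,v)\le D(0)$. If $D(y')=D^\#(y,v)$, then $A(y')\le A^\#(y,v)$.*

PROOF. (a) Write

$$\Delta_iF(y,\ell)=\int_{K_i}\operatorname{sgn}(k-1)\mathbf 1_{H_k}(\ell)\,yF'(yk)\,dk.$$

The same formula with $(0,\infty)$ in place of $K_i$ gives $F(y\ell)-F(y)$. Now use Fubini's theorem and (2.2).

(b) Let $\chi(x)=\mathbf 1\{v_{i(x/y)}>x/y\}$. Then

$$F^\#(y,v)=F(0)+\int_0^\infty\chi(x)F'(x)\,dx,$$

which gives the bounds on $D^\#$. Since $A'=cx|D'|$,

$$A^\#-A(y')+cy'\,[D^\#-D(y')]=c\int_0^\infty[\chi(x)-\mathbf 1_{\{x<y'\}}](x-y')\,|D'(x)|\,dx.$$

The integrand is nonnegative. $\square$

**4. Solution of the minimax problem.** Suppose that $\mu>0$. Choose $j$ with $|\mu_j|=\mu$ and put $X=\operatorname{sgn}(\mu_j)X^j$. Let $T_0=0$, and let $T_1<T_2<\cdots$ be the instants at which at least one stream has an event.

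Start a process $\Psi$ at $\Psi_0=\pi/(1-\pi)$. On $[T_k,T_{k+1})$, let it solve $d\Psi=(\lambda+a\Psi)\,dt+\mu\Psi\,dX$. Explicitly,

$$\Psi_t=Z_t\Bigl(\Psi_{T_k}+\lambda\int_{T_k}^t\frac{ds}{Z_s}\Bigr),\qquad Z_t=e^{\mu(X_t-X_{T_k})+(a-\mu^2/2)(t-T_k)}.$$

At $T_k$, $k\ge1$, with $v$ the vector of likelihood ratios observed at that instant, set

$$\Psi_{T_k}=\min\{y':D(y')=D^\#(\Psi_{T_k-},v)\}.\tag{4.1}$$

This is well defined by Lemmas 3.1 and 3.2(b). The construction is pathwise and does not involve the scenario. Let $\tau^*=\inf\{t:\Psi_t\ge h\}$.

THEOREM 4.1. *For all sources and all $\pi,\lambda,c$,*

$$\inf_\tau\sup_{\mathbb Q}R(\tau,\mathbb Q)=U(\pi).$$

*If $\mu>0$, then $(\tau^*,\mathbb Q^*)$ is a saddle point: for every rule $\tau$ and every scenario $\mathbb Q$,*

$$R(\tau^*,\mathbb Q)\le U(\pi)\le R(\tau,\mathbb Q^*).$$

*Moreover, in every scenario,*

$$\mathbb E_\theta[(\tau^*-t)^+\mid\mathcal F_t]=D(\Psi_{t\wedge\tau^*}),\qquad t\ge\theta.\tag{4.2}$$

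PROOF. Proposition 2.1 gives the lower bound. Suppose first that $\mu>0$, fix a scenario, and stop all processes at $\tau^*$.

*Step 1: Motion between events.* Take $(F,r)=(D,1)$ under $\mathbb Q_\theta$ after time $\theta$, or $(F,r)=(A,0)$ under $\mathbb Q_\infty$. By (3.3), $\mathcal A_rF$ is bounded on $(0,h)$. The process $\Psi$ is positive on each interval $(T_k,T_{k+1})$. Apply Itô's formula on this interval, starting at $T_k+\delta$ and stopping when $\Psi$ leaves $[\delta',h-\delta']$. Let $\delta'\downarrow0$ and then $\delta\downarrow0$. Bounded convergence shows that the increments of $F(\Psi_t)-\int^t\mathcal A_rF(\Psi_s)\,ds$ over the interval form a martingale. The number of events in a bounded period is integrable, so we may sum over $k$. Thus

$$F(\Psi_t)-\int^t\mathcal A_rF(\Psi_s)\,ds-\sum_{0<T_k\le t}[F(\Psi_{T_k})-F(\Psi_{T_k-})]\tag{4.3}$$

is a martingale.

*Step 2: After the change.* By (4.1), the sum in (4.3) for $F=D$ equals

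$$\sum_i\int_{(0,t]\times E_i}\Delta_iD(\Psi_{s-},\ell_i(z))\,N^i(ds\times dz).$$

Each term involves only one counting measure. By (S2) and Lemma 3.2(a), the compensator of the sum has density $\mathcal J_1D(\Psi_s)$ after $\theta$, whatever the dependence. By (3.3), $D(\Psi_{t\wedge\tau^*})+t\wedge\tau^*$ is a martingale for $t\ge\theta$. As $D$ is bounded, $\mathbb E_\theta\tau^*<\infty$. Since $D(\Psi_{\tau^*})=0$, letting $t\to\infty$ gives (4.2).

*Step 3: Before the change.* By Lemma 3.2(b), the jump of $A(\Psi)$ at an event time is at most $\sum_i\Delta_iA(\Psi_{T_k-},v_i)$. The sum of these bounds has $\mathbb Q_\infty$-compensator $\int^t\mathcal J_0A(\Psi_s)\,ds$. By (3.3) and integration by parts,

$$e^{-\lambda t}A(\Psi_t)+c\int_0^t\lambda e^{-\lambda s}D(\Psi_s)\,ds,$$

stopped at $\tau^*$, is a bounded $\mathbb Q_\infty$-supermartingale. Recall that $A=1$ on $[h,\infty)$. With $y=\pi/(1-\pi)$, (S1) and (4.2) give

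$$\begin{aligned}R(\tau^*,\mathbb Q)&=\pi cD(y)+(1-\pi)\,\mathbb E_\infty\Bigl[e^{-\lambda\tau^*}+c\int_0^{\tau^*}\lambda e^{-\lambda\theta}D(\Psi_\theta)\,d\theta\Bigr]\\&\le(1-\pi)[cyD(y)+A(y)]=U(\pi).\end{aligned}$$

*Step 4: The case $\mu=0$.* Let $\tau_\varepsilon$ be the rule above for the given sources together with one extra signal of drift $\varepsilon>0$. The envelope risk of this larger family is at most $U(\pi)$. We run $\tau_\varepsilon$ with a simulated driftless Wiener process in place of the extra signal.

Extend a given scenario by an independent signal with post-change drift $\varepsilon$ or $0$, and call the resulting laws $\mathbb Q^\varepsilon_\theta$ and $\mathbb Q^0_\theta$. They agree on $\mathcal F_\theta$, so their false alarm probabilities agree. For $s\ge\theta$, their conditional laws on $\mathcal F_{s+t}$ given $\mathcal F_s$ differ in total variation by at most $r_\varepsilon(t)=(e^{\varepsilon^2t}-1)^{1/2}$.

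By (4.2) and $D\le1/c$, the conditional probability of $\{\tau_\varepsilon>s+2/c\}$ given $\mathcal F_s$ is at most $1/2$ under $\mathbb Q^\varepsilon_\theta$. For small $\varepsilon$, it is therefore at most $3/4$ under $\mathbb Q^0_\theta$. The two expected delays differ by at most

$$\int_0^\infty\min\{r_\varepsilon(t),(3/4)^{\lfloor ct/2\rfloor}\}\,dt.$$

This tends to zero and depends on neither $\theta$ nor the scenario. Hence $\sup_{\mathbb Q}R(\tau_\varepsilon,\mathbb Q)\le U(\pi)+o(1)$. $\square$

Partial knowledge of the dependence can be used as well.

COROLLARY 4.1. *Split the sources into groups, and allow only scenarios in which different groups have zero covariation and no common events. Let $\mu_{(g)}$ and $\nu_{(g)}$ describe the envelope of group $g$. Then Theorem 4.1 holds with $\mu^2=\sum_g\mu_{(g)}^2$ and $\nu=\sum_g\nu_{(g)}$. In the rule, the sets $K_i$ are formed within each group, and $X=\mu^{-1}\sum_g\mu_{j(g)}X^{j(g)}$, where $j(g)$ is the strongest signal of group $g$.*

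PROOF. For the lower bound, apply Proposition 2.1 independently to each group, and combine the independent envelopes as in [5, Section 5]. For the upper bound, $X$ is a Wiener signal with post-change drift $\mu$. Lemma 3.2(a) can be summed over groups, and Lemma 3.2(b) applies because only one group is active at each event time. The rest of the proof is unchanged. $\square$

The independent model of [5] is the case in which every group has one member.

**5. Quickest detection with arbitrary distributions in discrete time.** Let $\mathcal P_0$ and $\mathcal P_1$ be classes of laws on a standard Borel space $E$. A scenario is now a family $(\mathbb Q_\theta)$, $\theta\in\{0,1,\dots,\infty\}$. Under $\mathbb Q_\theta$, the conditional law of the observation $X_n$, $n\ge1$, given the past belongs to $\mathcal P_0$ if $n<\theta$ and to $\mathcal P_1$ otherwise. The laws $\mathbb Q_\theta$ and $\mathbb Q_\infty$ agree on the observations before $\theta$. A rule may use an independent uniform variable $\zeta_n$ at each time $n\ge0$, and $\mathcal F_n$ includes $\zeta_0,\dots,\zeta_n$. We write $Q[f]$ for $\int f\,dQ$.

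In the *Bayesian problem*, $\mathbb P\{\Theta=0\}=\pi$ and $\mathbb P\{\Theta=n\mid\Theta\ge n\}=\rho\in(0,1)$ for $n\ge1$. We minimize the supremum of (1.2) over scenarios. In *Lorden's problem*, we minimize

$$\sup_{\mathbb Q}\,\sup_{\theta\ge1}\,\operatorname{ess\,sup}\,\mathbb E_\theta[(\tau-\theta+1)^+\mid\mathcal F_{\theta-1}]\quad\text{subject to}\quad\inf_{\mathbb Q}\mathbb E_\infty\tau\ge\gamma.$$

ASSUMPTION T. There are $P_0\in\mathcal P_0$ and $P_1\in\mathcal P_1$, with a density $L=dP_1/dP_0$, that have the following property. For each interval $H$ of the form $[0,k)$ or $[0,k]$, $0\le k\le\infty$, there is a test $\chi_H:E\to[0,1]$, jointly Borel in $k$ and $x$, such that

$$Q_0[\chi_H]\ge P_0\{L\in H\},\qquad Q_1[\chi_H]\le P_1\{L\in H\}\tag{5.1}$$

for all $Q_0\in\mathcal P_0$ and $Q_1\in\mathcal P_1$.

Joint stochastic boundedness is the special case $\chi_H=\mathbf 1\{L\in H\}$. Assumption T allows unrelated tests at different thresholds.

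PROPOSITION 5.1. *Let $E=\prod_{i=1}^mE_i$, and let $\mathcal P_r$ consist of all laws with marginals $P_r^1,\dots,P_r^m$, where $dP_1^i=\ell_i\,dP_0^i$. Then Assumption T holds with equalities in (5.1), and the law of $L$ is determined by*

$$P_0[(k-L)^+]=\max_iP_0^i[(k-\ell_i)^+],\qquad k\ge0.\tag{5.2}$$

PROOF. Denote the functions in the maximum by $\widetilde C_i(k)$, and their maximum by $\widetilde C(k)$. The function $\widetilde C$ is convex with slopes in $[0,1]$, vanishes at zero, and satisfies $\widetilde C(k)-k\to-1$. Hence $\widetilde C(k)=\int(k-\ell)^+\nu(d\ell)$ for a probability measure $\nu$ on $[0,\infty)$ with mean one. Lemma 2.2 gives kernels $M_i$ such that

$$P_r=\int\ell^r\,\nu(d\ell)\bigotimes_iM_i(\ell,\cdot)\in\mathcal P_r,\qquad r=0,1.$$

The density $L$ is the conditional expectation of $\ell$ given all coordinates, and $\ell_i$ is the conditional expectation of $L$ given the $i$th. Two applications of Jensen's inequality give (5.2).

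For $H=[0,k]$, choose the least $i$ for which $\widetilde C_i$ and $\widetilde C$ have the same value and right derivative at $k$. For $H=[0,k)$, use left derivatives. Such an index exists because the maximum is finite. The derivative equals $P_0\{L\in H\}$, and the value equals $kP_0\{L\in H\}-P_1\{L\in H\}$. The same formulas hold for $\ell_i$. Thus $\chi_H(x)=\mathbf 1\{\ell_i(x_i)\in H\}$ gives equality in (5.1). The empty interval and the whole half-line are trivial. $\square$

THEOREM 5.1. *Suppose that Assumption T holds.*

(a) *The minimax Bayes risk equals the Bayes risk for independent observations whose law changes from $P_0$ to $P_1$.*

(b) *Let $P_0\ne P_1$ and $\gamma>1/P_0\{L>0\}$. The minimax Lorden delay equals the delay of the CUSUM rule for $(P_0,P_1)$, randomized at its threshold to have mean time to false alarm $\gamma$.*

*In both cases the rule (5.7) below is exactly minimax.*

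For smaller positive $\gamma$, repeating the test $\chi_{[0,0]}$ gives delay one, which cannot be improved. The least favorable scenario is i.i.d. before and after the change, so the theorem also holds if only such scenarios are allowed.

*Construction of the rule.* Both problems are described by a concave function $W$ and by

$$J(y)=y-\kappa+(1-\rho)P_0[W(\psi(y)L)],\qquad\psi(y)=\frac{y+\rho}{1-\rho}.$$

Its one-sided derivatives are

$$J'_\pm(y)=1+P_1[W'_\pm(\psi(y)L)].\tag{5.3}$$

We put $W'_-(0)=W'_+(0)$ and use (5.3) to define $J'_-(0)$.

In the Bayesian case, let $\kappa=0$, and write the Bayes risk for $(P_0,P_1)$ as $c(1-\pi)W(\pi/(1-\pi))$. Shiryaev's equation [15, Chapter 4] reads $W=\min\{1/c,J\}$. Let $h$ solve $J(h)=1/c$, and put $I=[0,h]$ and $\underline b=J'_-(h)$.

In Lorden's case, let $\rho=0$. The CUSUM statistic is $Y_n=(Y_{n-1}\vee1)L(X_n)$. Sampling continues with probability $q(Y_n)$, where $q=1$ on $[0,h)$, $q(h)=u$, and $q=0$ above $h$. Let $S(y)$ and $D(y)$ be the expected numbers of observations under $P_0$ and $P_1$ when $Y_0=y$. Choose $h>0$ and $u\in[0,1]$ so that $S(0)=\gamma$. Put

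$$W(y)=-\int_y^\infty D(s)\,ds,\qquad I=[1,h\vee1],\qquad\underline b=1+P_1[D((h\vee1)L)],$$

and choose $\kappa$ so that $J(1)=W(0)+D(0)$.

In both cases, let

$$\bar b=W'_+(0),\qquad G(b)=\sup_{y\ge0}[W(y)-yb],\quad 0\le b\le\bar b.$$

LEMMA 5.1. *We have $1\le\underline b\le\bar b<\infty$. The function $G$ is convex, nonincreasing and Lipschitz, and it has slope $-h$ on $[0,\underline b]$. For each $b\in[\underline b,\bar b]$ there is a least $y\in I$ with $J'_+(y)\le b\le J'_-(y)$. Every $y\in I$ satisfying these inequalities also satisfies*

$$J(y)-yb=G(b).\tag{5.4}$$

*In the Bayesian case, $G\ge0$ and $G(0)=1/c$. In Lorden's case, $\kappa>0$, $\bar b=D(0)$, and $G$ decreases strictly from $G(0)=0$ to $G(\bar b)=-\kappa\gamma$.*

The proof is in Appendix A.2. It uses the following inequality, which we also need below. Let $\beta$ be a random variable with values in $[0,\bar b]$, and put $b=1+P_1[\beta]$. Integrating $G(\beta)\ge W(\psi(y)L)-\psi(y)L\beta$ gives, for every $y\ge0$,

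$$(1-\rho)P_0[G(\beta)]+\rho(b-1)-\kappa\ge J(y)-yb.\tag{5.5}$$

Equality holds if and only if $\beta$ is $P_0$-a.s. a supergradient of $W$ at $\psi(y)L$.

For $b\in[\underline b,\bar b]$, take the least $y$ of Lemma 5.1. By (5.3), there is a weight $w\in[0,1]$, Borel in $b$, such that the nonincreasing function

$$\beta_b(\ell)=wW'_-(\psi(y)\ell)+(1-w)W'_+(\psi(y)\ell)$$

satisfies $1+P_1[\beta_b(L)]=b$. By (5.4) and the equality case of (5.5),

$$(1-\rho)P_0[G(\beta_b(L))]+\rho(b-1)-\kappa=G(b).\tag{5.6}$$

The level sets $H(b,s)=\{\ell:\beta_b(\ell)>s\}$ are intervals of the kind in Assumption T. The discrete fusion operator is

$$\beta_b^\#(x)=\int_0^{\bar b}\chi_{H(b,s)}(x)\,ds.$$

For the tests of Proposition 5.1, this is a sum with one term per sensor.

Start from $B_0=W'_+(\pi/(1-\pi))$ in the Bayesian case and from $B_0=\bar b$ in Lorden's case. At each time $n\ge0$,

$$\text{stop if }\zeta_n>B_n/\underline b;\quad\text{otherwise put }b_n=B_n\vee\underline b\ \text{ and }\ B_{n+1}=\beta_{b_n}^\#(X_{n+1}).\tag{5.7}$$

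LEMMA 5.2. *For all $Q_0\in\mathcal P_0$ and $Q_1\in\mathcal P_1$,*

$$Q_1[\beta_b^\#]\le b-1,\qquad Q_0[G(\beta_b^\#)]\le P_0[G(\beta_b(L))].$$

PROOF. The first inequality follows by integrating (5.1) over $s$. For the second, let $\chi$ be any $[0,1]$-valued Borel function on $[0,\bar b]$, with integral $t$. Since $G'$ is nondecreasing,

$$\int[\chi(s)-\mathbf 1_{\{s<t\}}]\,G'(s)\,ds\ge0,$$

that is, $G(t)\le G(0)+\int\chi G'$. Apply this to $\chi(s)=\chi_{H(b,s)}(x)$. As $G'\le0$, (5.1) gives

$$Q_0[G(\beta_b^\#)]\le G(0)+\int_0^{\bar b}P_0\{\beta_b(L)>s\}\,G'(s)\,ds=P_0[G(\beta_b(L))].\qquad\square$$

PROOF OF THEOREM 5.1. Let $\tau$ be the rule (5.7), and fix a scenario. Its randomization replaces $B_n$ by $0$ or $b_n$. This preserves the conditional mean of $B_n$, and also that of $G(B_n)$, because $G$ is affine on $[0,\underline b]$.

*After the change.* By Lemma 5.2, $b_n\mathbf 1_{\{\tau>n\}}+n\wedge\tau$ is a $\mathbb Q_\theta$-supermartingale for $n\ge(\theta-1)^+$. Hence

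$$\mathbb E_\theta[(\tau-n)^+\mid\mathcal F_n]\le b_n\mathbf 1_{\{\tau>n\}}\le\bar b,\qquad n\ge(\theta-1)^+.\tag{5.8}$$

*Before the change.* By Lemma 5.2 and (5.6),

$$Z_n=(1-\rho)^{n\wedge\tau}G(b_n\mathbf 1_{\{\tau>n\}})+\sum_{k<n\wedge\tau}(1-\rho)^k[\rho(b_k-1)-\kappa]$$

is a $\mathbb Q_\infty$-supermartingale with $\mathbb E_\infty Z_0=G(B_0)$.

In the Bayesian case, $Z_n\ge0$. Put $y=\pi/(1-\pi)$. By (5.8) and Fatou's lemma,

$$\begin{aligned}\frac{R(\tau,\mathbb Q)}{c(1-\pi)}&\le yB_0+\mathbb E_\infty\Bigl[\frac{(1-\rho)^\tau}{c}+\sum_{k<\tau}\rho(1-\rho)^k(b_k-1)\Bigr]\\&\le yB_0+G(B_0)=W(y).\end{aligned}$$

No rule does better in the i.i.d. scenario $(P_0,P_1)$. This proves (a).

In Lorden's case, (5.8) bounds the delay by $\bar b$. The supermartingale property gives

$$\mathbb E_\infty[G(b_n);\tau>n]-\kappa\,\mathbb E_\infty(n\wedge\tau)\le-\kappa\gamma.$$

If $\mathbb E_\infty\tau<\infty$, the first term tends to zero. Thus $\mathbb E_\infty\tau\ge\gamma$.

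It remains to show that no rule does better in the i.i.d. scenario. This is Moustakides's theorem [14]. We give a proof because $L$ may have atoms and because Section 6 uses the equality case. First, (5.4) and (5.5) imply

$$P_0[G(\beta)]\ge G(b)+\kappa\qquad\text{whenever }b=1+P_1[\beta]\le\bar b.$$

For $b<\underline b$, this follows by taking $y=h\vee1$, since then $J(y)-yb=G(\underline b)+y(\underline b-b)\ge G(b)$.

Let $\sigma$ be a rule with delay at most $\bar b$. Define $\hat b_n$ by integrating $(\sigma-n)^+$ over the future observations with law $P_1$ and over the future randomization. Then $\hat b_n\le\bar b$ holds $\mathbb Q_\infty$-a.s., and $\hat b_n=1+P_1[\hat b_{n+1}]$ on $\{\sigma>n\}$, the integral being over $(X_{n+1},\zeta_{n+1})$. Hence $G(\hat b_n)-\kappa(n\wedge\sigma)$ is a $\mathbb Q_\infty$-submartingale, and

$$\kappa\,\mathbb E_\infty\sigma\le-\mathbb E_\infty G(\hat b_0)\le\kappa\gamma.\tag{5.9}$$

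The last inequality is strict if the delay of $\sigma$ is less than $\bar b$. This proves (b). $\square$

Part (a) concerns the penalized risk (1.2). It makes no claim about the constrained problem of [17], in which the false alarm probability and the delay are maximized over the uncertainty separately.

**6. Examples.**

6.1. *What fusion can guarantee.* For small $c$, the Bayes risk is governed by the Kullback–Leibler rate [2]. For the envelope source, this rate is

$$\frac{\mu^2}2+\int(\ell\log\ell-\ell+1)\,\nu(d\ell)=\frac{\mu^2}2+\int_0^\infty\max_iC_i(k)\,\frac{dk}k.$$

Under independence, both maxima in (2.1) would be sums. A second Wiener signal therefore guarantees nothing beyond the stronger one. By contrast, one Wiener signal and one stream are their own envelope, so the gains from combining them reported in [5] hold in every scenario. If their rates are finite, several streams guarantee a larger rate than the best of them unless one $C_i$ dominates the others.

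For instance, let a Wiener signal be accompanied by two Poisson streams whose rates change from $1$ to $4$ and from $6$ to $12$. For $k>1$, we have $C_1(k)=(4-k)^+$ and $C_2(k)=(12-6k)^+$. These cross at $k=8/5$, and $\nu=5\delta_{8/5}+\delta_4$. The streams have Kullback–Leibler rates $2.545$ and $2.318$. Together they guarantee $3.305$, compared with $4.863$ under independence.

At state $y$, the rule (4.1) replaces $D(y)$ by

$$\begin{cases}D(8y/5),&\text{after an event in stream 2 only},\\ D(4y),&\text{after a common event},\\ D(y)+D(4y)-D(8y/5),&\text{after an event in stream 1 only}.\end{cases}$$

The first two lines are Bayes updates for the envelope. The third is not a multiplication of the odds by a constant.

6.2. *The classical rules are not minimax.* Consider two binary sensors. At the change, the probability of a $1$ moves from $1/16$ to $3/8$ for the first, and from $1/4$ to $3/4$ for the second. A least favorable pair in Proposition 5.1 is

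| $x_1x_2$ | $11$ | $01$ | $00$ | $10$ |
|---|---|---|---|---|
| $P_0$ | $1/16$ | $3/16$ | $3/4$ | $0$ |
| $P_1$ | $3/8$ | $3/8$ | $1/4$ | $0$ |
| $L$ | $6$ | $2$ | $1/3$ | – |

Take $h=3$ and $u=0$. Solving the two-state CUSUM equations gives $\gamma=76/7$, with $D=44/21$ on $[0,3/2)$ and $D=32/21$ on $[3/2,3)$. The minimax delay is thus $44/21\approx2.10$. At the same $\gamma$, the sensors alone give $38/15\approx2.53$ and $100/39\approx2.56$.

The rule (5.7) has a low state, in which it starts, and a high state.

- In the low state, it stays on $00$, moves up on $01$, and stops on $11$. On $10$ it stops with probability $5/8$ and otherwise moves up.
- In the high state, it stops if $x_2=1$ and returns to the low state if $x_2=0$.

So the observation $10$ can trigger an alarm when there is no earlier evidence, but it resets the rule when there is some. This behavior is forced.

PROPOSITION 6.1. *In this example, every minimax rule stops with positive probability after the single observation $10$, and it never stops during the sequence $(01,10)$. Consequently, no rule that thresholds $Y_n=(Y_{n-1}\vee1)s(X_n)$ or $Y_n=(1+Y_{n-1})s(X_n)$, with $Y_0=0$, is minimax, for any score $s\ge0$ and any randomization at the threshold.*

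PROOF. A minimax rule gives equality throughout (5.9) in the i.i.d. scenario. Hence $\hat b_0=44/21$, and (5.5) is an equality at every step. Use $y=5/4$ when $\hat b_n=44/21$ and $y=2$ when $\hat b_n=32/21$. The function $W$ is differentiable at all the resulting points $yL$, so the equality case forces $\hat b_{n+1}=D(yL)$. The rule therefore agrees with the CUSUM rule on all histories that avoid $10$.

Moving a small mass $\varepsilon$ from each of $11$ and $00$ to each of $10$ and $01$ preserves both marginals. First do this to the law of $X_1$ under $\mathbb Q_1$. Let $b$ be the expected number of further observations after $X_1=10$. The expected delay changes by $\varepsilon(b+32/21-44/21)$, and it may not increase. So $b\le4/7<1$, and the rule stops after $10$ with positive probability.

Next make the same perturbation to the pre-change law of $X_2$ given $X_1=01$. Let $t$ be the expected number of further observations under $P_0$ after $(01,10)$. The mean time to false alarm changes by a positive multiple of $t-\gamma$, so $t\ge\gamma$. This history now has positive probability, so the continuation of the rule from it has delay at most $44/21$. By (5.9), that continuation has mean length at most $\gamma$. The rule must therefore continue with probability one.

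For either recursion, the statistic after $(01,10)$ is at least as large as it is after $10$. A threshold rule cannot have both properties. $\square$

## APPENDIX

**A.1. Proof of Lemma 3.1.** By concavity, $D$ is nonincreasing and $D(y)\ge-V(y)/(h-y)>0$ on $(0,h)$. Also, $0\le yD(y)\le V(y)-V(0)\to0$ and $\mathcal J_0V(y)\to0$ as $y\downarrow0$. Equation (3.2) then gives

$$\tfrac12\mu^2y^2D'(y)+\lambda D(y)\longrightarrow\lambda V(0)+\lambda/c\le\lambda/c.$$

If $D(0+)>1/c$, then $y^2D'(y)\le-\delta$ near zero for some $\delta>0$. Integrating contradicts $yD(y)\to0$. Hence $D(0+)\le1/c$.

The function $D$ is continuous and monotone, and it is $C^1$ except at $0$ and $h$. It is therefore absolutely continuous, and so is $A$, with $A'=-cyD'$.

By dominated convergence, $\mathcal J_0V$ is $C^1$ on $(0,\infty)$, with derivative $\mathcal J_1D+(\lambda-a)D$. Equation (3.2) now shows that $V$ is $C^3$ on $(0,h)$. Since $(\mathcal A_0V)'=\mathcal A_1D+aD$, differentiating (3.2) gives the first equation in (3.3). Direct calculation gives

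$$(\mathcal A_0+\mathcal J_0)(yD)=y(\mathcal A_1+\mathcal J_1)D+\lambda(1+y)D=-y+\lambda(1+y)D.$$

Subtracting this from (3.2) gives the second equation. $\square$

**A.2. Proof of Lemma 5.1.** In both cases $W$ is constant on $[h,\infty)$, as shown below or by definition. The supremum defining $G$ may thus be restricted to $[0,h]$, so $G$ is convex, nonincreasing and Lipschitz. Also, $G(b)=W(y)-yb$ whenever $b$ is a supergradient of $W$ at $y$.

*Bayesian case.* The function $W$ is an infimum of nonnegative nondecreasing affine functions. It is therefore concave, nondecreasing and continuous. Since $zW'_\pm(z)\le W(z)\le1/c$ and $\psi\ge\rho$, dominated convergence gives (5.3) and $J'_+(0)<\infty$. We have $J(0)<1/c$ and $J'_\pm\ge1$. So $h>0$ is well defined, $W=J$ on $[0,h]$, and $W=1/c$ beyond $h$.

The supergradients of $W$ at $h$ fill $[0,\underline b]$, where $G(b)=1/c-hb$. For $b\in[\underline b,\bar b]$, the least $y\in I$ with $J'_+(y)\le b$ also has $b\le J'_-(y)$. For any $y\in I$ satisfying these two inequalities, $b$ is a supergradient of $W$ at $y$. This gives (5.4).

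*Lorden's case.* Since $P_0\{L>1\}>0$, the CUSUM stopping times have geometric tails under both laws, uniformly in the starting point and for bounded $h$. By dominated convergence, $S(0)$ increases continuously as $(h,u)$ increases in the lexicographic order. Its limits are $1/P_0\{L>0\}$ and $\infty$. So the required $(h,u)$ exists.

Put $\widetilde D(y)=1+P_1[D(yL)]$. Both $D$ and $\widetilde D$ are nonincreasing, and

$$D(y)=q(y)\widetilde D(y\vee1),\qquad S(y)=q(y)\bigl\{1+P_0[S((y\vee1)L)]\bigr\}.\tag{A.1}$$

Thus $\bar b=\widetilde D(1)=D(0)$, $\underline b=\widetilde D(h\vee1)$, and $J'_+\le\widetilde D\le J'_-$. Moreover,

$$G(b)=-\int_0^h\min\{D(s),b\}\,ds.$$

This function is strictly decreasing and equals $-hb$ on $[0,\underline b]$. For $b\in[\underline b,\bar b]$, the least $y\in I$ with $J'_+(y)\le b$ again has $b\le J'_-(y)$.

If $h\le1$, then $I=\{1\}$ and $\underline b=\bar b$, and (5.4) is the definition of $\kappa$. If $h>1$, then $J(1)=W(1)$ and $J'=W'$ almost everywhere on $[1,h]$, so $J=W$ on $I$. Since $W'_-(1)=\bar b$ and $W'_+(h)=0$, any $b\in[\underline b,\bar b]$ that is a supergradient of $J$ at $y\in I$ is also one of $W$. This gives (5.4).

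Finally, for $y\in I$, take $\beta=D(yL)$ in (5.5). Equality holds, and (5.4) yields

$$P_0[G(D(yL))]-\kappa=G(\widetilde D(y)).$$

By (A.1) and the linearity of $G$ on $[0,\underline b]$, it follows that, for all $y\ge0$,

$$G(D(y))=q(y)\bigl\{P_0[G(D((y\vee1)L))]-\kappa\bigr\}.$$

The function $-\kappa S$ solves the same equation. Bounded solutions are unique because the CUSUM rule stops almost surely. Hence $G(\bar b)=-\kappa S(0)=-\kappa\gamma$. As $G(\bar b)<0$, we have $\kappa>0$. $\square$
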